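\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^d}
\newcommand{\B}{\mathbb{B}^d}
\newcommand{\D}{\mathcal{D}}
\newcommand{\SD}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\large\bf The diameter of the group of volume-preserving diffeomorphisms below Lipschitz regularity}\\[2em]

{\bf Abstract:} We study the cost of bringing an incompressible fluid into a prescribed configuration. On spheres and balls of dimension at least three, we show that the group of volume-preserving diffeomorphisms has finite diameter in the right-invariant $W^{s,p}$ metric precisely if $s<1$. This extends Shnirelman's finiteness theorem from the kinetic energy to the optimal range of Sobolev norms. On spheres, we determine the diameter up to a dimensional constant for every modulus of continuity. It is finite if and only if Osgood's condition fails.
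\end{flushleft}

\section{Introduction}

A configuration of an incompressible fluid is a volume-preserving diffeomorphism of its container, and a motion is a path in the group of these maps. Every norm on velocity fields assigns a length to such paths. For the $L^2$ norm, the geodesics solve the Euler equations \cite{Arnold66}, while stronger norms serve as stirring budgets in the theory of mixing. A basic question about these geometries is whether their \emph{diameter} is finite: can every configuration, however complicated, be produced within one fixed budget?

To make the question precise, let $\SD(M)$ be the group of time-one maps of smooth, time-dependent, divergence-free fields supported in a compact subset of $M$. We take for $M$ the unit sphere $\Sp$ or the open unit ball $\B$. In the latter case, the fluid is thus at rest near the wall. Given a norm $\|\cdot\|$, the distance of $\varphi\in\SD(M)$ from the identity is
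\begin{equation}\label{1}
\inf\left\{\int_0^1\|u_t\|\dd t:\ u\text{ is such a field and has time-one map }\varphi\right\},
\end{equation}
and the diameter is the supremum of \eqref{1} over $\varphi$.

Shnirelman discovered that the volume-preserving diffeomorphisms of a cube have finite $L^2$ diameter if $d\ge3$, and he bounded the distance by a power of the displacement \cite{Shnirelman85,Shnirelman94}. See \cite{ArnoldKhesin98} for an exposition and \cite{SchifferZizza24} for recent work on the exponent. For the disc and the two-sphere, the $L^p$ diameters are infinite \cite{EliashbergRatiu91,BrandenburskyShelukhin17}. The diameter is also infinite, in any dimension, once the norm controls a full derivative, because
\begin{equation}\label{2}
\int_M\log|D\varphi|\dd x\le\int_0^1\|\nabla u_t\|_{L^1}\dd t.
\end{equation}
Logarithmic estimates of this kind underlie the known limits on mixing rates \cite{CrippaDeLellis08}.

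Diameters in the Sobolev norms $W^{s,p}$ were studied by Bauer and Maor \cite{BauerMaor21} for the full diffeomorphism group. They showed, among other things, that the diameter is finite on spheres if $(s-1)p<1$. Their argument compresses the support of a map into a tiny ball, which an incompressible flow cannot do. To our knowledge, the volume-preserving problem has remained open in the range $0<s<1$.

In this paper we settle it for spheres and balls, and on spheres we locate the threshold on a finer scale. Let $\omega$ be a modulus of continuity, that is, a continuous, increasing and concave function on $[0,\infty)$ with $\omega(0)=0$. We set
\[
[u]_\omega=\sup_{x\ne y}\frac{|u(x)-u(y)|}{\omega(|x-y|)},\qquad \Omega(r)=\int_0^r\frac{{\rm d}s}{\omega(s)}\in(0,\infty],
\]
where fields on $\Sp$ are regarded as maps into $\R^{d+1}$. Osgood's condition reads $\Omega(1)=\infty$. We denote the distance \eqref{1} induced by $[\,\cdot\,]_\omega$ by $|\varphi|_{\omega,M}$. Our main result is the following.\footnote{We write $A\lesssim B$ if $A\le CB$. Unless indicated otherwise, $C$ depends only on the dimension.}

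\begin{theorem}\label{T1}
Let $d\ge3$.
\begin{enumerate}
\item[(i)] For every modulus of continuity $\omega$,
\[
\int_0^1\frac{{\rm d}r}{\omega(r)}\le\sup_{\varphi\in\SD(\Sp)}|\varphi|_{\omega,\Sp}\lesssim\int_0^1\frac{{\rm d}r}{\omega(r)}.
\]
\item[(ii)] If $\omega(r)=r^\alpha$ with $\alpha\in(0,1)$, then $|\varphi|_{\omega,\B}\le C(d,\alpha)$ for all $\varphi\in\SD(\B)$.
\item[(iii)] Let $s\ge0$ and $p\in[1,\infty]$. The groups $\SD(\Sp)$ and $\SD(\B)$ have finite $W^{s,p}$ diameter if and only if $s<1$.
\end{enumerate}
\end{theorem}

Lengths do not depend on the parametrization. Hence, if $\omega$ violates Osgood's condition, every configuration on the sphere can be reached in time $C\,\Omega(1)$ by a flow with $[u_t]_\omega\le1$. For H\"older moduli the optimal time is of order $1/(1-\alpha)$, and for moduli that behave like $r\log^\gamma\frac1r$ it is finite exactly if $\gamma>1$.

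Osgood's condition was recently shown to be the threshold for non-uniqueness and for anomalous dissipation in incompressible transport as well \cite{ColomboKumar26,LissLuanTan26}. Those works construct particular rough flows. Here the target is arbitrary, and it is reached exactly and by a smooth flow. We do not know whether the bound in (i) holds on the ball for moduli very close to the threshold, and we do not treat containers of other topological types.

The upper bounds rest on a factorization that involves no norm. We call a map \emph{layered} in an open set $V\subset\R^d$ if it is generated by a divergence-free field with compact support in $V$, one of whose components vanishes identically. Let $Q=(0,1)^d$, and let $rQ$ be the concentric cube of side $r$.

\begin{theorem}\label{T2}
Let $d\ge3$. For every $\varphi\in\SD(Q)$ there is a number $N$ such that, for every $r\in(0,\frac14)$,
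\[
\varphi=v_4\circ\beta_4\circ v_3\circ\beta_3\circ v_2\circ\beta_2\circ v_1\circ\beta_1\circ v_0,
\]
where each $v_j$ is a product of at most $C(d)$ layered maps in $Q$, and each $\beta_j$ is a product of at most $N$ layered maps in $rQ$.
\end{theorem}

The point is that $N$ does not depend on $r$. We will see that a layered map in a cube of side $r$ costs at most $C\,\Omega(r)$, so that the factors $\beta_j$ become negligible as $r\to0$.

Several tools are borrowed. We use Moser's coordinatewise construction of maps with prescribed Jacobian \cite{Moser65} and the Knothe--Rosenblatt rearrangement \cite{Knothe57,Rosenblatt52}. Our treatment of crossing curves in dimension three adapts an idea of Burago, Ivanov and Polterovich \cite{BIP08}. The estimate for layered maps uses a higher-dimensional relative of the Peano snake of Alberti, Crippa and Mazzucato \cite{ACM19}. As in \cite{BauerMaor21}, we pass from local to global bounds by splitting a map into a bounded number of localized ones.

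All proofs are given in the next section.

\section{Proofs}

We begin with some conventions. Compositions are written as products. A box is a product of bounded open intervals, and $\lambda P$ is the concentric dilation of a cube $P$. Densities are smooth and positive, $f_*\mu$ is the push-forward of $\mu$, and $1$ is the Lebesgue density. By $\mathcal M$ we denote the probability densities on $Q$ that equal $1$ near $\partial Q$. A divergence-free field on a set diffeomorphic to $\R^d$ has a potential, and we cut off such a field by cutting off its potential.

Given a probability density and an ordering of the coordinates, the \emph{Knothe map} has as its $i$th component the conditional distribution function of $x_i$, given the coordinates that precede $x_i$. In all cases below it is a diffeomorphism onto $Q$ that pushes the density to $1$. From differential topology we use general position, uniqueness of tubular neighborhoods and isotopy extension \cite{Hirsch76}. We also use that restricting diffeomorphisms to a submanifold has the covering homotopy property \cite{Palais60}.

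To prove Theorem \ref{T2}, we temporarily give up incompressibility. Let $\D(V)$ be the group of time-one maps of arbitrary smooth fields with compact support in $V$. Such a map is a \emph{letter} if the first or the second component of the field vanishes identically. We let $\ell_V(f)$ be the least number of letters in $V$ with product $f$, and $\ell=\ell_Q$. Three simple facts will be used repeatedly.

\begin{enumerate}
\item[(E1)] If $P$ is a box and $f\in\D(P)$ is $C^1$-close to the identity, then $\ell_P(f)\le2$. Indeed, first change $x_1$ into $f_1(x)$ and then change the other coordinates. In particular, $\ell_P$ is finite on $\D(P)$.
\item[(E2)] If the sets $V_j\subset V$ are disjoint, then $\ell_V(\prod f_j)\le2\max\ell_{V_j}(f_j)$, since letters of the same type can be merged.
\item[(E3)] Suppose $x\mapsto(a_ix_i+b_i)_i$, with $a_i>0$, maps a closed box $S\subset P$ into the box $P$. Then it agrees near $S$ with a map $f$ such that $\ell_P(f)\le d$. To see this, change one coordinate at a time.
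\end{enumerate}

Our first lemma is Moser's theorem, together with a count of the letters.

\begin{lemma}\label{L1}
Let $V\subset\R^d$, $d\ge2$, be open, bounded and connected.
\begin{enumerate}
\item[(a)] If $\mu-\mu'$ has compact support in $V$ and integral zero, then $h_*\mu=\mu'$ for some $h\in\D(V)$. If $V$ is a union of $n$ boxes, we can achieve $\ell_V(h)\le C(d,n)$.
\item[(b)] Let $S$ be closed in $V$ and let $V\setminus S$ be connected. If $h\in\D(V)$ preserves volume near $S$, then it agrees near $S$ with an element of $\SD(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A compact subset of $V$ lies in a connected finite union of boxes in $V$, so it suffices to prove the second claim in (a). Suppose that the difference of two densities has compact support in a box and integrates to zero along every line parallel to $e_i$. Then monotone rearrangement along these lines maps one density to the other. It changes only $x_i$ and is a letter in the box.

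Choose a cut-off $\chi$ equal to one on the support of $\mu-\mu'$, and a small $\delta>0$. With $\sigma=\chi(\mu-\delta)\ge0$ and $\sigma'=\chi(\mu'-\delta)\ge0$, we have $\mu-\sigma=\mu'-\sigma'>0$. Split $\sigma$ into $n$ nonnegative pieces, each supported in one box. One letter replaces a piece $\rho$ by $\zeta(x_i)\int\rho\dd x_i$, where $\zeta\ge0$ is any bump of mass one in the corresponding interval. Thus $d$ letters turn the piece into any product bump of the same mass in its box. Passing through overlaps of the boxes, we gather all of $\sigma$ in one fixed bump. Doing the same for $\sigma'$ proves (a).

For (b), we apply (a) in $V\setminus S$ to find $m$ with $m_*1=(h^{-1})_*1$. Then $hm\in\D(V)$ preserves volume. It lies in $\SD(V)$ because Moser's theorem with parameters \cite{Moser65} turns an isotopy with volume-preserving endpoints into a volume-preserving one.
\end{proof}

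The next lemma shows that little is lost by giving up incompressibility. It uses that a map which changes only two coordinates preserves a third. From now on, $d\ge3$.

\begin{lemma}\label{L2}
If $P$ is a cube and $\varphi\in\D(P)$ preserves volume, then $\varphi$ is a product of at most $(2d+1)\,\ell_P(\varphi)$ layered maps in $P$.
\end{lemma}

\begin{proof}
We may assume $P=Q$. Let $\varphi=f_n\cdots f_1$ be a product of letters and $\mu_j=(f_j\cdots f_1)_*1$, so that $\mu_0=\mu_n=1$. Pick $\zeta\in C_c^\infty(0,1)$ of mass one with $0\le\zeta\le1+\delta$, and set
\[
E_i\mu=1+\zeta(x_i)\int_0^1(\mu-1)\dd x_i\qquad\text{for }\mu\in\mathcal M.
\]
These operators commute, and $E_1\cdots E_d\mu=1$. Any product of them maps $\mu$ to a function bounded below by $1-(1+\delta)^d(1-\min\mu)$. We fix $\delta$ so small that this is positive for all densities that occur along the isotopies of the $f_j$.

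Monotone rearrangement in direction $e_i$ is a compactly supported map taking $\mu$ to $E_i\mu$. Let $K_\mu$ be the result of performing these steps in the order $d,\dots,3,2,1$, and $K'_\mu$ the result for the order $d,\dots,3,1,2$. Both maps push $\mu$ to $1$, and both are the identity if $\mu=1$. Therefore
\begin{equation}\label{3}
\varphi=(K_{\mu_n}f_nK_{\mu_{n-1}}^{-1})\cdots(K_{\mu_1}f_1K_{\mu_0}^{-1}).
\end{equation}
The map $K'_\mu K_\mu^{-1}$ preserves volume and $x_3$. It is layered, as we see by replacing $\mu$ with $1+t(\mu-1)$. Hence, at the price of two layered maps per factor in \eqref{3}, the roles of $x_1$ and $x_2$ can be exchanged. It remains to write $K_{f_*\mu}fK_\mu^{-1}$ as a product of $2d-1$ layered maps when the letter $f$ preserves $x_1$.

In this case $\mu$ and $f_*\mu$ have the same first marginal, so that
\[
\nu:=E_2\cdots E_d\,\mu=E_2\cdots E_d\,f_*\mu.
\]
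The last step of $K_\mu$ and of $K_{f_*\mu}$ is thus the same map $k$, and
\[
K_{f_*\mu}fK_\mu^{-1}=kgk^{-1},
\]
where $g$ preserves $x_1$ and $\nu$. Applying the construction along the isotopy of $f$ joins $g$ to the identity through compactly supported maps with the same two properties.

Let $R_j$ be the Knothe map of $\nu$ for the order $2,\dots,j,1,j+1,\dots,d$. The first component of $R_1$ depends only on $x_1$, and so $\tilde g=R_1gR_1^{-1}$ is layered. Since $\int\nu\dd x_1=1$, we have $R_d=k$. It follows that
\[
kgk^{-1}=(A_d\cdots A_2)\,\tilde g\,(A_d\cdots A_2)^{-1},\qquad A_j=R_jR_{j-1}^{-1}.
\]
A component of a Knothe map depends only on the \emph{set} of preceding coordinates. Consequently, the volume-preserving map $A_j$ changes only $x_1$ and $x_j$. Replacing $\nu$ with $1+t(\nu-1)$, we find that $A_j$ is generated by a stream function in the $(x_1,x_j)$-plane, depending on the other coordinates as parameters. We cut off these stream functions outside a large compact subset of $Q$. This makes the $A_j$ layered and does not change $A_d\cdots A_2$ on the support of $\tilde g$.
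\end{proof}

We next concentrate almost all the mass near finitely many points, by a map that stays short when conjugated by a given diffeomorphism.

\begin{lemma}\label{L3}
Let $f\in\D(Q)$.
\begin{enumerate}
\item[(a)] Let $P$ be a cube with center $c$ and $2P\subset Q$, whose side is sufficiently small depending on $f$. Then there are $\eps>0$ and $\psi$ with $\ell_{2P}(\psi)\lesssim1$ and $\psi(x)=c+\eps(f(x)-f(c))$ on $P$.
\item[(b)] There is a finite set $X\subset Q$ with the following property. For every neighborhood $U$ of $X$ and every $\eta>0$, there is a map $\Theta$ such that
\[
\ell(\Theta)+\ell(f\Theta f^{-1})\lesssim1\qquad\text{and}\qquad\int_{Q\setminus U}\Theta_*1<\eta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), translate so that $c=f(c)=0$, and let $A=Df(0)$. On $P$, the map $A^{-1}f$ agrees with an element of $\D(2P)$ that is $C^1$-close to the identity. By (E1) and (E3), $\eps A^{-1}f$ agrees on $P$ with a product of $d+2$ letters for any $\eps<1$. By Gaussian elimination, $A$ is a product of $C(d)$ matrices of positive determinant, each changing one coordinate. Each of these agrees near the origin with a letter in $2P$. It remains to choose $\eps$ small.

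For (b), subdivide $Q$ into cubes $P$ of side $\rho$, and let $X$ be the set of their centers. By (E3), there is $\Theta_P$ with $\ell_P(\Theta_P)\le d$ that contracts all but a fraction $\eta/2$ of $P$ into $U$. We put $\Theta=\prod\Theta_P$, so that $\ell(\Theta)\le2d$.

The factors with $P\cap\operatorname{supp}f=\emptyset$ commute with $f$. To treat the others, consider the cubes $P'$ of side $\rho'$ that have centers in $\frac{\rho'}2\Z^d$ and meet $\operatorname{supp}f$. We fix $\rho'$ so small that (a) applies to $f^{-1}$ on all of them. Then we fix $\rho$ so small that each remaining $f(P)$ lies in some $P'$, and we assign $P$ to one such $P'$. Both choices depend on $f$ only.

If $\psi$ is the map from (a) for $f^{-1}$ and $P'$, then $\psi f$ is a homothety $H$ on the cubes assigned to $P'$. The product over these cubes therefore satisfies
\[
f\Big(\prod\Theta_P\Big)f^{-1}=\psi^{-1}\Big(\prod H\Theta_PH^{-1}\Big)\psi,
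\]
which has bounded length in $2P'$. The cubes $2P'$ fall into $4^d$ families of disjoint cubes, and (E2) concludes the proof.
\end{proof}

We want to move the points of $X$ out of the way while the complicated part of a map acts. This requires escape routes. Let $p_i=(\frac12,\frac i{n+1},\frac12,\dots,\frac12)$ for $1\le i\le n$, let $\Delta$ be a union of small disjoint closed balls centered at these points, and let $V=Q\setminus\Delta$. We denote by $a_1$, $a_2$ and $a_3$ the parts in $V$ of the rays that leave the points $p_i$ in the directions $e_1$, $-e_1$ and $e_3$, respectively.

\begin{lemma}\label{L4}
With $H_m=\D(V\setminus a_m)$, we have $\D(V)=H_2H_3H_2H_1$.
\end{lemma}

\begin{proof}
Let $H_0\subset\D(V)$ be the group generated by the fields that vanish on $a_1$. Multiplying such a field by a function equal to one near $a_1$ and to zero near $a_2$ does not change its flow near $a_1$. Hence $H_0\subset H_2H_1$. Given $f\in\D(V)$, we can arrange $f(a_1)\cap a_3=\emptyset$ by multiplying from the left with a small element of $H_2$. It then suffices to show that $f$ belongs to $\mathcal P=H_3H_2H_0$.

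If $g=h_3h_2h_0\in\mathcal P$, we call $\gamma=h_3(a_2)$ a \emph{witness} for $g$. It is disjoint from $a_3$ and from $g(a_1)$. The identity $sh_3=h_3(h_3^{-1}sh_3)$ shows that
\begin{equation}\label{4}
sg\in\mathcal P\qquad\text{for all }s\in\D(V\setminus\gamma).
\end{equation}
Moreover, witnesses can be perturbed. If $s\in\D(V\setminus(a_3\cup g(a_1)))$, then $g=(sh_3)h_2(h_0g^{-1}s^{-1}g)$, so that $s(\gamma)$ is a witness too.

Choose an isotopy $f_t$ from the identity to $f$ such that the map $F(t,p)=f_t(p)$ on $[0,1]\times a_1$ is transverse to $a_3$. If $f_t(a_1)$ avoids $a_3$ for $t\in[t',t'']$, isotopy extension gives $f_{t''}\in H_3f_{t'}H_0$. This settles the case $d\ge4$. If $d=3$, there are finitely many crossings $F(t_*,p_*)\in a_3$, which we may assume to occur at distinct times. We have to show that membership in $\mathcal P$ survives a crossing.

By transversality, $F$ is an immersion at $(t_*,p_*)$. Choose open arcs $p_*\in O'\Subset O\subset a_1$ and a short interval $J=[t_-,t_+]$ around $t_*$ with no other crossing. We require that $F$ embeds $J\times O$ and that $F(J\times O')$ is disjoint from $F(J\times(a_1\setminus O))$. Then $p\mapsto F(\tau(p),p)$ is an embedding for every smooth $\tau:a_1\to J$ that is constant outside $O'$. These functions form a convex set.

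Suppose $f_{t_-}\in\mathcal P$, and perturb its witness $\gamma$ so that it misses the curve $F(J\times\{p_*\})$. Let $\tau_0$ equal $t_+$ near $p_*$ and $t_-$ outside a very short arc. The embeddings along the linear path from the constant $t_-$ to $\tau_0$ avoid $\gamma$. Those along the linear path from $\tau_0$ to the constant $t_+$ avoid $a_3$, because they satisfy $\tau(p_*)=t_+$. By convexity, the concatenation of the two paths is homotopic to the path $f_t|_{a_1}$, $t\in J$. Isotopy extension and the covering homotopy property now yield
\[
f_{t_+}\in H_3\,\D(V\setminus\gamma)\,f_{t_-}H_0,
\]
and this set is contained in $\mathcal P$ by \eqref{4}.
\end{proof}

\begin{lemma}\label{L5}
Let $f\in\D(Q)$ and let $X\subset Q$ be finite. Then $f=w_4b_4w_3\cdots w_1b_1w_0$, where $\ell(w_j)\lesssim1$ and $b_j\in\D(\frac14Q)$. In addition, for $1\le j\le4$, the set $w_{j-1}b_{j-1}\cdots b_1w_0(X)$ is disjoint from the closure of $\frac12Q$.
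\end{lemma}

\begin{proof}
The slices $\{x_i={\rm const}\}$ have dimension at least two. Hence one letter can move finitely many points to arbitrary distinct positions within their $x_1$-slices, or within their $x_2$-slices. Three letters thus take any $n$ points to $p_1,\dots,p_n$: we make the first coordinates distinct, then adjust the second coordinates, and then the remaining ones. We may therefore assume that $X=\{p_1,\dots,p_n\}$ and $f(p_i)=p_i$. By Lemma \ref{L3}(a), (E2) and (E3), a map of bounded length agrees with $f$ near $X$. So we may also assume that $f$ is the identity near a union of balls $\Delta$ as above.

An isotopy from the identity to $f$ restricts to a loop of embeddings of $\Delta$. The space of these embeddings is homotopy equivalent to that of $n$ distinct framed points. As $d\ge3$, its fundamental group is $(\Z/2)^n$, generated by full turns of the individual balls. Full turns in the $(x_2,x_3)$-plane, localized near the balls, amount to one letter. After composing with it, the loop is contractible. By the covering homotopy property, and after shrinking $\Delta$, we then have $f\in\D(Q\setminus\Delta)$.

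Lemma \ref{L4} gives $f=f_4f_3f_2f_1$, where $f_j$ is generated in a compact set $S_j$ that avoids $\Delta$ and one of the three systems of rays. Choose a cube $P\Subset Q$ containing $S_j$ and the closure of $\frac12Q$. A letter $t_j$, which preserves $x_2$ and is supported away from $S_j$, pushes the points along these rays out of $\bar P$. By (E3), a map $s_j$ with $\ell_P(s_j)\le d$ contracts $S_j$ into $\frac14Q$. With $h_j=s_jt_j$, we obtain $b_j:=h_jf_jh_j^{-1}\in\D(\frac14Q)$ and $h_j(X)\cap\bar P=\emptyset$. Since every $f_j$ fixes $X$, the claim follows.
\end{proof}

A map that acts on little mass can be traded for a volume-preserving map in a small cube.

\begin{lemma}\label{L6}
Let $b\in\D(\frac14Q)$ and $r\in(0,\frac14)$, and let $\mu\in\mathcal M$ have mass less than $r^d$ in $\frac12Q$. Then $b=\hat g^{-1}\beta g$, where
\[
g_*\mu=(\hat gb)_*\mu=1,\qquad\ell(g)+\ell(\hat g)\lesssim1,\qquad\ell_{rQ}(\beta)\le\ell_{\frac14Q}(b)+C.
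\]
In particular, $\beta$ preserves volume.
\end{lemma}

\begin{proof}
By (E3), there is $s\in\D(\frac12Q)$ of length at most $d$ that maps $\frac14Q$ homothetically onto $rQ$. Then $b'=sbs^{-1}$ is a rescaled copy of $b$, supported in a closed cube $S\subset rQ$, and $s_*\mu$ has mass less than $r^d$ in $rQ$. We can thus find $\nu\in\mathcal M$ that equals $s_*\mu$ near $S$ and equals $1$ outside a compact subset of $rQ$.

The set $Q\setminus S$ is a connected union of $2d$ boxes. By Lemma \ref{L1}, a map $m\in\D(Q\setminus S)$ of bounded length pushes $s_*\mu$ to $\nu$. It commutes with $b'$. The same lemma provides maps $k$ and $\hat k$ of bounded length in $rQ$ that push $\nu$ and $b'_*\nu$ to $1$. We take $g=kms$, $\hat g=\hat kms$ and $\beta=\hat kb'k^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $X$ be the set that Lemma \ref{L3}(b) associates with $\varphi$, and decompose $\varphi$ according to Lemma \ref{L5}. None of this depends on $r$. Let $U$ be a neighborhood of $X$ whose images under the four partial products in Lemma \ref{L5} avoid $\frac12Q$. Given $r$, we choose $\Theta$ for this $U$ and $\eta=r^d$, and write
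\[
\varphi=(\varphi\Theta\varphi^{-1})^{-1}\varphi\,\Theta=(\varphi\Theta\varphi^{-1})^{-1}w_4b_4\cdots w_1b_1w_0\Theta.
\]
The density $\mu_j=(w_{j-1}b_{j-1}\cdots w_0\Theta)_*1$ has mass less than $r^d$ in $\frac12Q$. Lemma \ref{L6} gives $b_j=\hat g_j^{-1}\beta_jg_j$, and we obtain the asserted product with
\[
v_0=g_1w_0\Theta,\qquad v_j=g_{j+1}w_j\hat g_j^{-1}\quad(1\le j\le3),\qquad v_4=(\varphi\Theta\varphi^{-1})^{-1}w_4\hat g_4^{-1}.
\]
The maps $v_0,\dots,v_3$ and the $\beta_j$ preserve volume by construction, and hence so does $v_4$. We have $\ell(v_j)\lesssim1$, and $\ell_{rQ}(\beta_j)$ is bounded independently of $r$. It remains to apply Lemma \ref{L2}.
\end{proof}

We turn to the metric estimates, for which we may assume $\Omega(1)<\infty$. For an open set $V$, the quantity $|\varphi|_{\omega,V}$ is defined with fields supported in $V$ and extended by zero. It is subadditive and invariant under inversion. By concavity of $\omega$,
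\begin{equation}\label{5}
\|u\|_{L^\infty}\le Lr,\quad\|\nabla u\|_{L^\infty}\le L\qquad\Longrightarrow\qquad[u]_\omega\le\frac{2Lr}{\omega(r)}\le4L\int_{r/2}^r\frac{{\rm d}s}{\omega(s)}.
\end{equation}
Concavity also gives $\omega(\lambda r)\le\lambda\omega(r)$ for $\lambda\ge1$. Therefore a fixed change of coordinates on a compact set alters $[u]_\omega$ by a factor that does not depend on $\omega$. Finally, the field $ru(\cdot/r)$ has seminorm $[u]_{\omega_r}$, where $\omega_r(s)=\omega(rs)/r$, and $\int_0^1{\rm d}s/\omega_r(s)=\Omega(r)$.

The following estimate is the source of Osgood's integral. We stretch a cylinder into a long thin tube, so that all of its layers become small.

\begin{lemma}\label{L7}
There is $\Lambda=\Lambda(d)$ such that $|g|_{\omega,\Lambda P}\lesssim\Omega(r)$ for every layered map $g$ in a cube $P$ of side $r$.
\end{lemma}

\begin{proof}
Let $Z=[-\frac12,\frac12]^d$, let $D\subset\R^{d-1}$ be the closed disc of radius $\frac1{10}$ about the origin, and let $T=D\times[0,1]$. Embeddings of $T$ are understood to be defined on a slightly thicker cylinder. By scaling and symmetry, it suffices to prove $|g|_{\omega,3Z}\lesssim\Omega(1)$ when $g$ is generated by a divergence-free field $v$ with $v_d=0$, supported in the interior of $D\times[-\frac12,\frac12]$.

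\emph{Step 1. Pipes.} For each of the $2d$ coordinate directions $\nu$, fix a rotation $A_\nu$ of $Z$ with $A_\nu e_d=\nu$. For each pair $\tau=(\nu,\nu')$ with $\nu'\ne-\nu$, fix a volume-preserving embedding $p_\tau:T\to Z$ such that
\[
p_\tau(y,t)=\begin{cases}-\frac12\nu+A_\nu(y,t)&\text{near }t=0,\\ \frac12\nu'+A_{\nu'}(y,t-1)&\text{near }t=1.\end{cases}
\]
We require that only the two end discs meet $\partial Z$ and that the core $p_\tau(0,\cdot)$ is unknotted. To obtain $p_\tau$, start from a smooth embedding with these properties, extend the pushed-forward density to a probability density on $Z$ equal to $1$ near $\partial Z$, and apply Lemma \ref{L1}(a). For $\nu=\nu'=e_d$ we take the translation $E_0(y,t)=(y,t-\frac12)$.

We will construct embeddings $E_k:T\to Z$ of the form
\begin{equation}\label{6}
E_k\big(y,2^{-dk}(j+t)\big)=c_j+2^{-k}p_{\tau_j}(\Gamma_j(t)y,t),\qquad t\in[0,1],\quad0\le j<2^{dk}.
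\end{equation}
Here $c_j+2^{-k}Z$ runs through the dyadic subcubes of $Z$, and the paths $\Gamma_j$ in $SO(d-1)$ satisfy $|\Gamma_j'|\lesssim1$. Moreover, we will have $E_{k+1}=\Phi_kE_k$, where $\Phi_k$ is generated by a divergence-free field $u$ in the interior of $3Z$ with
\begin{equation}\label{7}
\|u\|_{L^\infty}\lesssim2^{-k},\qquad\|\nabla u\|_{L^\infty}\lesssim1.
\end{equation}

\emph{Step 2. Refinement.} Suppose $E_k$ is given. On each face through which the tube passes, including the two end faces, we select one of the $2^{d-1}$ dyadic subfaces. The first is arbitrary. Once the entry subface of a cube is known, it determines a first subcube, and this subcube has a neighbor adjacent to the exit face. Any two neighbors in the hypercube graph are the endpoints of a Hamiltonian path, as the Gray code shows. We choose such a path through the $2^d$ subcubes, and its last subcube determines the exit subface.

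Rescale the cube to $Z$. Joining half-size pipes along the path yields a volume-preserving embedding $q:T\to Z$. Its core is unknotted. This is automatic for $d\ge4$. For $d=3$, the core is isotopic to a simple polygon on the boundary of the convex set $\frac12Z$, with two straight legs leading outward.

We deform $p_\tau$ into $q$ in two moves. Near each face, use coordinates $(y,t)$ given by $A_\nu$ and centered at the face, and let $(b,0)$ be the center of the selected subface. Consider the volume-preserving isotopy
\[
(y,t)\mapsto(2^{-s}y+sb,\,2^{(d-1)s}t),\qquad s\in[0,1].
\]
We cut off its field so that it is unchanged near the trace of $D\times\{0\}$ and supported in the open double pyramid spanned by the face and the centers of the two adjacent cubes. Averaging with its mirror image under $t\mapsto-t$ makes the field tangent to the face. The double pyramids are disjoint, so this first move can be made at all faces at once. It preserves each cube, and it turns $p_\tau$ into an unknotted pipe $p'$ that agrees with $q$ near both ends.

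By isotopy extension and uniqueness of tubular neighborhoods, there are $h\in\D(\operatorname{int}Z)$ and a path $G$ in $SO(d-1)$, equal to the identity near $0$ and $1$, such that
\[
hp'(y,t)=q(G(t)y,t).
\]
The map $h$ preserves volume near the pipe, whose complement is connected. By Lemma \ref{L1}(b), we may take $h\in\SD(\operatorname{int}Z)$. This is the second move, and we make it in all cubes at once.

Only finitely many local configurations occur, and we fix the fields and the path $G$ for each of them. This gives \eqref{7}. The resulting embedding has the form \eqref{6}, with the new paths $t\mapsto(G\Gamma_j)(2^{-d}(i+t))$, $0\le i<2^d$. Their derivatives are at most $2^{-d}(C+\sup|\Gamma_j'|)$, and so they stay bounded.

\emph{Step 3. Conclusion.} Let $\Psi_k=\Phi_{k-1}\cdots\Phi_0$. By \eqref{5} and \eqref{7}, we have $|\Psi_k|_{\omega,3Z}\lesssim\Omega(1)$. The map $\Psi_kg\Psi_k^{-1}$ is generated by the push-forward of $v$ under $E_kE_0^{-1}$. Because $v_d=0$, the field $v$ is bounded in $C^1$, uniformly in $j$ and $k$, when written in the variables $(y,t)$ of \eqref{6}. The same holds after the twist by $\Gamma_j$, which brings in only $\Gamma_j$ and $\Gamma_j'$. The push-forward therefore satisfies \eqref{7} with a constant depending on $v$. Using \eqref{5} once more, we find
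\[
|g|_{\omega,3Z}\le C\,\Omega(1)+C(v)\,\Omega(2^{-k}),
\]
and we let $k\to\infty$.
\end{proof}

Layered maps are easily split. Let $g^t$ be a volume-preserving isotopy that preserves $x_i$, let $\chi_1,\dots,\chi_n$ be a partition of unity in this variable, and let $s_j=\chi_1+\dots+\chi_j$. Writing $g^s(x)=g^{s(x_i)}(x)$, we have
\begin{equation}\label{8}
g^1=g_n\cdots g_1,\qquad g_j=g^{s_j}(g^{s_{j-1}})^{-1}.
\end{equation}
Each $g_j$ is layered, and it is generated in the intersection of the supports of $\chi_j$ and of the isotopy. The same applies to several preserved coordinates. Together with Theorem \ref{T2}, this bounds the cost of all maps that have some room around their support.

\begin{lemma}\label{L8}
Let $V$ be an open subset of $\R^d$ or $\Sp$ that is diffeomorphic to $\R^d$, and let $U\Subset V$ be open. Then $|\varphi|_{\omega,V}\le C(U,V)\,\Omega(1)$ for all $\varphi\in\SD(U)$.
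\end{lemma}

\begin{proof}
Identify $V$ with $\R^d$, take a box that contains $\bar U$, and apply the Knothe map of the normalized volume on this box. This is a chart with constant Jacobian. After a dilation, we may thus assume that $U=Q$ and that $V$ is a larger concentric cube.

By \eqref{8}, a layered map in $Q$ is a product of $C(d)$ layered maps, each supported in a slab $S=\{x\in\bar Q:x_i\in I\}$ with $|I|\le\Lambda^{-d}$, taken from a fixed finite family. A volume-preserving diagonal affine map takes $S$ onto a cube of side at most $1/\Lambda$ concentric with $Q$. By (E3) and Lemma \ref{L1}(b), it agrees on $S$ with a fixed $\Phi\in\SD(V)$, and $|\Phi|_{\omega,V}\le C(V)\Omega(1)$ by \eqref{5}. Conjugating by $\Phi$ and using Lemma \ref{L7}, we see that every layered map in $Q$ costs at most $C(V)\Omega(1)$. Theorem \ref{T2} and Lemma \ref{L7} now give
\[
|\varphi|_{\omega,V}\le C(V)\,\Omega(1)+CN\,\Omega(r)
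\]
for all small $r$, and the last term vanishes as $r\to0$.
\end{proof}

In the ball, supports may come arbitrarily close to the wall, and we have to peel them off. For $\eps<\frac18$, there is a planar map $\pi_\eps\in\SD((-1,1)\times(\eps,1))$ such that
\begin{equation}\label{9}
\pi_\eps\big([-\tfrac12,\tfrac12]\times[2\eps,\infty)\big)\subset\R\times(\tfrac14,\infty).
\end{equation}
Indeed, push $S=[-\frac12,\frac12]\times[2\eps,1)$ vertically into the rectangle $(-1,1)\times(\frac14,1)$. The area of this rectangle exceeds that of $S$, so Lemma \ref{L1}(a), applied there, makes the map area-preserving near $S$. Then use Lemma \ref{L1}(b).

We write $x=(x_1,y,z)$ with $y\in\R^{d-2}$, and set
\[
W=(-1,1)^{d-1}\times(0,1),\qquad W'=(-2,2)^{d-1}\times(0,2).
\]
Let $\mathcal W_\eps$ be the set of layered maps in $W\cap\{z>\eps\}$ whose vanishing component is one of the first $d-1$.

\begin{lemma}\label{L9}
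If $\omega(r)=r^\alpha$ with $\alpha\in(0,1)$, then $|g|_{\omega,W'}\le C(d,\alpha)$ for all $\eps\in(0,\frac18)$ and $g\in\mathcal W_\eps$.
\end{lemma}

\begin{proof}
Let $m_\eps$ be the supremum of $|g|_{\omega,W'}$ over $\mathcal W_\eps$. It is finite by Lemma \ref{L8}. Take $g\in\mathcal W_\eps$, preserving $x_1$, say, and let $r\le\frac1{10}$. By \eqref{8}, $g$ is a product of three maps $g'\in\mathcal W_\eps$, each generated in the set where $x_1$ is within $r/2$ of a lattice $a+2r\Z$.

For one such factor, place a copy of $\pi_\eps$, scaled by $r$, over each lattice point in $[-1-r,1+r]$. Let $\pi^t$ be the resulting isotopy of the $(x_1,z)$-plane. Let $\Pi$ be the map that preserves $y$ and acts on $(x_1,z)$ by $\pi^{\chi(y)}$, where the cut-off $\chi$ equals one on $[-1,1]^{d-2}$ and is supported in $(-1-r,1+r)^{d-2}$. Since $2\eps r\le\eps$, it follows from \eqref{9} that $\Pi g'\Pi^{-1}$ is generated in $(-\frac32,\frac32)^{d-1}\times(\frac r4,1)$. By Lemma \ref{L8}, it costs at most $C(d,\alpha,r)$.

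Next we split $\Pi$ by \eqref{8}, using a partition of unity in $y$ at scale $r$. This writes $\Pi$ as a product of $2\cdot4^{d-2}$ maps. Each of them consists of copies of elements of $\mathcal W_\eps$, scaled by $r$ and translated along the wall, such that the corresponding copies of $W'$ are disjoint and contained in $W'$. Each copy costs at most $r^{1-\alpha}m_\eps$. For fields supported in disjoint boxes, the seminorm of the sum is at most twice the largest seminorm. Running the copies simultaneously, each at nearly constant speed, we get $|\Pi|_{\omega,W'}\lesssim r^{1-\alpha}m_\eps$. Altogether,
\[
m_\eps\le3\,C(d,\alpha,r)+C(d)\,r^{1-\alpha}m_\eps,
\]
and it remains to fix $r$ with $C(d)r^{1-\alpha}\le\frac12$.
\end{proof}

We can now assemble the diameter bounds.

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Theorem \ref{T2} with $r=\frac15$, and split each layered factor of the $v_j$ in two by \eqref{8}. This shows that every element of $\SD(Q)$ is a product of $C(d)$ maps from the groups
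\begin{equation}\label{10}
\SD(Q\cap\{x_i<\tfrac23\}),\qquad\SD(Q\cap\{x_i>\tfrac13\}),\qquad1\le i\le d.
\end{equation}

\emph{Part (i).} The lower bound is Osgood's argument. Along two trajectories $x_t$ and $y_t$,
\[
\frac{\rm d}{{\rm d}t}\int_\eps^{|x_t-y_t|}\frac{{\rm d}r}{\omega(r)}\le[u_t]_\omega.
\]
We take a map that sends two points at distance $\eps$ to antipodal points and let $\eps\to0$.

For the upper bound, let $\varphi_t$ be a volume-preserving isotopy of $\Sp$ and fix a point $p$. Its trajectory misses some point $q$. Cutting off the velocity in $\Sp\setminus\{q\}$ yields an isotopy that agrees with $\varphi_t$ near $p$. Thus $\varphi_1\in\SD(\Sp\setminus\{q\})\,\SD(\Sp\setminus\{p\})$, and by rotational symmetry it suffices to treat $\SD(\Sp\setminus\{p\})$.

Stereographic projection, followed by the Knothe map of the density $c(1+|x|^2)^{-d}$, identifies $\Sp\setminus\{p\}$ with $Q$ and has constant Jacobian. Each of the sets in \eqref{10} corresponds to a fixed open subset of $\Sp$ whose closure omits a point. We conclude by Lemma \ref{L8}, with $V$ the complement of that point.

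\emph{Part (ii).} The $i$th component of the Knothe map of the uniform density on $\B$ is an increasing function of $x_i(1-x_1^2-\dots-x_{i-1}^2)^{-1/2}$. It tends to $1$ as $x\to e_i$ and to $0$ as $x\to-e_i$. By \eqref{10} and symmetry, it suffices to treat $\psi\in\SD(U)$, where $U=\B\cap\{x_d<c\}$ and $c=c(d)<1$.

Choose coordinates $x'\in\R^{d-1}$ on $\partial\B\setminus\{e_d\}$ in which $\bar U\cap\partial\B$ lies in $(-\frac12,\frac12)^{d-1}$. Extend them radially, and let $J(x')$ be the area element. Together with $z=\lambda J(x')(1-|x|^d)$, they form a chart with constant Jacobian. We fix $\lambda$ so large that the closure of $W'$ corresponds to a subset of a thin collar, in which $U\cap W'\subset(-\frac12,\frac12)^{d-1}\times(0,2)$.

In this chart, the field generating $\psi$ vanishes for $z<2\eps$ if $\eps$ is small. Write $x'=(x_1,y)$, and let $\Pi$ act on $(x_1,z)$ by the isotopy of $\pi_\eps$ at time $\chi(y)$. Here the cut-off $\chi$ equals one on $[-\frac12,\frac12]^{d-2}$ and is supported in $(-1,1)^{d-2}$. Then $\Pi\in\mathcal W_\eps$, and its cost is bounded by Lemma \ref{L9}. By \eqref{9}, the map $\Pi\psi\Pi^{-1}$ is generated in $(U\setminus W)\cup(W\cap\{z>\frac14\})$. This set is relatively compact in $\B$ and independent of $\psi$, so Lemma \ref{L8} applies.

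\emph{Part (iii).} The seminorm $[u]_\omega$ controls $\|u\|_{L^\infty}$. This is clear on the ball. On the sphere, take $y=u(x)/|u(x)|$ and note that $|u(x)|=(u(x)-u(y))\cdot y$. If $s<\alpha<1$, then $C^\alpha$ embeds into $W^{s,p}$, and the diameter is finite by (i) and (ii).

If $s\ge1$, the $W^{s,p}$ norm controls $\|\nabla u\|_{L^1}$. Let $\varphi_n$ be the rotation in the $(x_1,x_2)$-plane by the angle $n\chi$, where $\chi$ is a nonconstant, compactly supported function invariant under these rotations. The operator norm $|D\varphi_n|$ is at least one everywhere and of order $n$ on a fixed set of positive measure. Estimate \eqref{2}, which follows by integrating $\partial_t\log|D\varphi_t|\le|\nabla u_t|\circ\varphi_t$, shows that the distance of $\varphi_n$ from the identity tends to infinity.
\end{proof}

\end{document}
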